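\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wp}{W^{1,p(x)}(\Omega)}
\newcommand{\Wo}{W_0^{1,p(x)}(\Omega)}

\begin{document}

\title{\bf A Sharp D\'{\i}az--Saa Inequality with Two Variable Exponents
and Some Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tak\'a\v{c} and Giacomoni proved that the $p(x)$-Dirichlet energy of a
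positive function $w$ is a convex function of $w^r$ for every constant
$1\le r\le\inf p$. We extend their theorem, and the D\'{\i}az--Saa
inequality that follows from it, to variable exponents $r(x)\le p(x)$.
The energy density is convex precisely when it contains a term
$V(x)w^{p(x)}/p(x)$ with $V\ge c(p,r)|\nabla r|^{p}$. The coefficient
$c(p,r)$ is explicit, and it is optimal also for the integrated energy.
The added term is indispensable where $p>2$. It can be dropped if
$p\le2$ is monotone in one direction and $r$ varies slowly.
As an application, we prove uniqueness theorems for
$-\Delta_{p(x)}u+Vu^{p(x)-1}=hu^{q(x)-1}$ with $q(x)<p(x)$ pointwise,
where the ranges of $q$ and $p$ may overlap. We also show that this
pointwise condition alone does not imply uniqueness.
\end{abstract}

\noindent{\bf Keywords:} $p(x)$-Laplacian; hidden convexity;
D\'{\i}az--Saa inequality; comparison principle; uniqueness.

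\noindent{\bf Mathematics Subject Classification:} 35J92, 35A02, 35B51.

\section{Introduction}\label{s:Intro}

The subject of this article is the inequality of {\sc J.~I.\ D\'{\i}az}
and {\sc J.~E.\ Saa} \cite{DS} for the operator
$\Delta_{p(x)}u=\mathrm{div}(|\nabla u|^{p(x)-2}\nabla u)$ and its
anisotropic relatives. For constant $p$, this inequality expresses the
convexity of $v\mapsto\int|\nabla v^{1/p}|^p\dx$. The case $p=2$ goes back
to {\sc R.\ Benguria}, {\sc H.\ Br\'ezis}, and {\sc E.~H.\ Lieb}
\cite{BBL} and to {\sc H.\ Br\'ezis} and {\sc L.\ Oswald} \cite{BO}.
Powers $v^{1/r}$ with $r\le p$ are treated in {\sc L.\ Brasco} and
{\sc G.\ Franzina} \cite{BF}.

For variable $p$, {\sc P.\ Tak\'a\v{c}} and {\sc J.\ Giacomoni}
\cite[Theorems 2.2 and 2.4]{TG} proved the convexity of
$v\mapsto\int\frac1{p(x)}|\nabla v^{1/r}|^{p(x)}\dx$, and the corresponding
inequality, for every {\em constant\/} $r\in[1,\inf p]$.
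{\sc R.\ Arora}, {\sc J.\ Giacomoni}, and {\sc G.\ Warnault} \cite{AGW}
then derived that inequality from a pointwise Picone inequality, under
weaker assumptions on the operator. Further extensions, for constant $p$,
concern $(p,q)$-Laplacians ({\sc V.\ Bobkov} and {\sc M.\ Tanaka}
\cite{BT}) and nonsmooth integrands and domains ({\sc S.\ Mosconi}
\cite{Mo}). In all these works, and in all others known to us, the power
$r$ is constant. The resulting uniqueness theorems for
$-\Delta_{p(x)}u=h(x)u^{q(x)-1}$ therefore require
\begin{equation}\label{e:sep}
 \sup\nolimits_\Omega q\le\inf\nolimits_\Omega p ,
\end{equation}
although the equation is subhomogeneous at every point as soon as
$q(x)<p(x)$.

Here we let $r$ depend on $x$. More precisely, we study
\[
 \cW(v)=\int_\Omega\frac{|\nabla w|^{p(x)}+V(x)\,w^{p(x)}}{p(x)}\dx ,
 \qquad w=v^{1/r(x)},\quad 1\le r(x)\le p(x).
\]
The gradient of $w$ now contains a multiple of $w\log w\,\nabla r$, which
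is not homogeneous in $w$. A partial Legendre transform reduces the
question to the convexity of functions of one variable. We find
(Theorem~\ref{t:conv}) that the integrand is convex in $(v,\nabla v)$ if
and only if $V\ge c(p,r)|\nabla r|^p$, where
\begin{equation}\label{e:c}
 c(p,r)=\frac{(p-1)^{2p-2}}{p^p\,(r-1)^{p-1}\,(p-r)^p}\,.
\end{equation}
This leads to the {\it\bfseries D\'{\i}az--Saa inequality with two
variable exponents\/} $p=p(x)$ and $r=r(x)$ (Theorem~\ref{t:DS}):
\begin{equation}\label{e:DS0}
\begin{aligned}
 &\int_\Omega\Bigl(-\frac{\Delta_{p(x)}w_1}{w_1^{r-1}}
   +\frac{\Delta_{p(x)}w_2}{w_2^{r-1}}\Bigr)\frac{w_1^r-w_2^r}{r}\dx\\
 &\qquad\ge-\int_\Omega c(p,r)\,|\nabla r|^p\,
   \bigl(w_1^{p-r}-w_2^{p-r}\bigr)\frac{w_1^r-w_2^r}{r}\dx .
\end{aligned}
\end{equation}
For constant $r$ the right-hand side vanishes, and we recover the
inequality of \cite{TG,AGW}. We also prove a one-sided version in which
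the ratios $w_1/w_2$ and $w_2/w_1$ need not be bounded.

A functional may be convex even though its integrand is not, so
optimality needs a separate proof. Theorem~\ref{t:opt} shows that
$c(p,r)$ cannot be multiplied by any number less than one. If $p>4$, the
pointwise condition on $V$ is in fact equivalent to the convexity of
$\cW$. If $p>2$ and $V=0$, only constant exponents $r$ are possible.
For $p\le2$ the answer is different: Theorem~\ref{t:free} gives
convexity with $V=0$ for a class of nonconstant exponents, including some
with $\sup r>\inf p$.

In Section~\ref{s:Appl} we replace \eqref{e:sep} by $q(x)<p(x)$. We obtain
a unique positive solution on every domain if $V$ is large enough, and
on every domain of small measure if $V=0$. A counterexample shows that
some restriction of this kind is needed.

\section{Main Results and Their Proofs}\label{s:Main}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded domain. No regularity of
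$\partial\Omega$ is required. We often omit the argument $x$, and we write
$p'=p/(p-1)$. The following hypotheses are in force throughout this
section.

\begin{hypo}[\bf p]
The exponent $p$ is measurable, with essential bounds
$1<p_-\le p\le p_+<\infty$. Moreover, $r\in W^{1,\infty}(\Omega)$,
$1\le r\le p$ a.e., and $0\le V\in L^\infty(\Omega)$.
\end{hypo}

\begin{hypo}[\bf A]
The function $A(x,\xi)$ is measurable in $x\in\Omega$ and convex in
$\xi\in\RR^N$. It satisfies $A(x,t\xi)=t^{p(x)}A(x,\xi)$ for $t\ge0$, and
$0<A(x,\xi)\le C|\xi|^{p(x)}$ for $\xi\ne0$.
\end{hypo}

As in \cite{AGW}, we set $\Wo=W_0^{1,1}(\Omega)\cap\Wp$; see \cite{DHHR}
for the basic properties of variable exponent spaces. Define
\[
 \cE(w)=\int_\Omega\frac{A(x,\nabla w)+V|w|^p}{p}\dx ,\qquad
 \cW(v)=\cE(v^{1/r}),
\]
the latter on the set $\cK=\{w^r: w\in\Wp,\ w>0\text{ a.e.}\}$.
For a constant $\eps\ge0$, let $\cK_\eps$ consist of those $w^r\in\cK$
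with $w-\eps\in\Wo$. Thus $\cK_0$ corresponds to the cone used in
\cite{TG}. Given positive functions $w_1,w_2\in\Wp$, put
\begin{equation}\label{e:path}
 w_{[\theta]}=\bigl((1-\theta)w_1^r+\theta w_2^r\bigr)^{1/r},\qquad
 \Phi(\theta)=\cE(w_{[\theta]}),\qquad 0\le\theta\le1 .
\end{equation}
We denote the formal gradient of $w^r$ by
$\eta[w]=rw^{r-1}\nabla w+w^r\log w\,\nabla r$.
If $A(x,\cdot)\in C^1(\RR^N)$, we set $\mathbf a=\frac1p\partial_\xi A$
and $\cL w=-\mathrm{div}\,\mathbf a(x,\nabla w)+Vw^{p-1}$, that is,
\[
 \langle\cL w,\varphi\rangle=\int_\Omega
 \bigl(\mathbf a(x,\nabla w)\cdot\nabla\varphi+Vw^{p-1}\varphi\bigr)\dx ,
 \qquad\varphi\in\Wo .
\]
Hypothesis ({\bf A}) implies $|\mathbf a(x,\xi)|\le C|\xi|^{p(x)-1}$.

\begin{lemma}\label{l:path}
{\rm(i)} We have $w_{[\theta]}\in\Wp$ and
$\eta[w_{[\theta]}]=(1-\theta)\eta[w_1]+\theta\eta[w_2]$ a.e.
The sets $\cK$ and $\cK_\eps$ are convex.

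{\rm(ii)} Let $A(x,\cdot)\in C^1(\RR^N)$, $w_2-w_1\in\Wo$, and
$w_2/w_1\in L^\infty(\Omega)$. Then
\[
 \varphi=\frac{w_2^r-w_1^r}{r\,w_1^{r-1}}\in\Wo
 \quad\text{and}\quad\Phi'(0+)=\langle\cL w_1,\varphi\rangle .
\]
\end{lemma}

\begin{proof}
(i) For $a,b>0$, the power mean $m=((1-\theta)a^r+\theta b^r)^{1/r}$
satisfies
\[
 0\le\partial_am,\ \partial_bm\le1,\qquad
 0\le\partial_rm\le\frac mr\log\frac{\max\{a,b\}}m\le\max\{a,b\}.
\]
Apply the chain rule to the pair $w_1+1/n$, $w_2+1/n$ and let
$n\to\infty$. By dominated convergence, $w_{[\theta]}\in\Wp$ and its
gradient is given by the chain rule, which is the stated identity.
Since $|w_{[\theta]}-w_1|\le|w_2-w_1|$, we have $w_{[\theta]}-w_1\in\Wo$
whenever $w_2-w_1\in\Wo$.

(ii) Let $k=w_2/w_1\le K$ and
$G(\theta,r,k)=(1-\theta+\theta k^r)^{1/r}$. Then $w_{[\theta]}=Gw_1$ and
\[
 \nabla w_{[\theta]}=G\,\nabla w_1+G_k\,(\nabla w_2-k\nabla w_1)
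 +w_1G_r\nabla r .
\]
The derivatives $G_\theta$, $G_{\theta k}$, $G_{\theta r}$ are bounded on
$[0,\frac12]\times[1,p_+]\times(0,K]$. Hence, for $\theta\le\frac12$,
\[
 |\partial_\theta w_{[\theta]}|+|\partial_\theta\nabla w_{[\theta]}|
 \le C\,(w_1+|\nabla w_1|+|\nabla w_2|)\in L^{p(x)}(\Omega).
\]
It follows that $(w_{[\theta]}-w_1)/\theta\to\varphi$ in $\Wo$ and that
$\Phi$ may be differentiated under the integral sign.
\end{proof}

In the variables $v=w^r>0$ and $\eta\in\RR^N$, the integrand of $\cW$ is
\begin{equation}\label{e:Lambda}
 \Lambda_x(v,\eta)=\frac{A(x,\xi)+Vw^p}{p},\quad\text{where}\quad
 w^{r-1}\xi=\frac\eta r-\frac{v\log v}{r^2}\,\nabla r .
\end{equation}
With $c$ as in \eqref{e:c}, we define the {\em critical potential}
\[
 V_*(x)=c\bigl(p(x),r(x)\bigr)\,A\bigl(x,\nabla r(x)\bigr).
\]
At points where $r=1$ or $r=p$, we set $V_*=0$ if $\nabla r=0$, and
$V_*=+\infty$ otherwise. Our main result reads as follows.

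\begin{theorem}[Convexity]\label{t:conv}
{\rm(a)} For a.e.\ $x\in\Omega$, the function $\Lambda_x$ is convex on
$(0,\infty)\times\RR^N$ if and only if $V(x)\ge V_*(x)$.

{\rm(b)} If $V\ge V_*$ a.e., then $\cW$ is convex on $\cK$; that is,
\begin{equation}\label{e:conv}
 \cE(w_{[\theta]})\le(1-\theta)\,\cE(w_1)+\theta\,\cE(w_2),
 \qquad0<\theta<1 .
\end{equation}

{\rm(c)} Assume in addition that $r>1$ a.e.\ and that $A(x,\cdot)$ is
strictly convex. Let $w_1\not\equiv w_2$ and
$1/w_1,1/w_2\in L^\infty_{\rm loc}(\Omega)$. Then equality holds in
\eqref{e:conv} if and only if both $r$ and $w_2/w_1$ are constant, and
$V=0$ and $\nabla w_1=0$ a.e.\ in $\{p>r\}$.
\end{theorem}

\begin{remark}
(i) For constant $r$ we have $V_*=0$. The choice $V=0$ then gives the
convexity statement of \cite[Theorem 2.2]{TG}.

(ii) Part (c) shows that the strictness asserted in \cite{TG,AGW} for
$p\not\equiv r$ needs a proviso. Let $V=0$, let $r$ be constant, and let
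$p=r$ outside a ball $B\Subset\Omega$. If $w$ is constant on $B$, then
$\cW$ is linear along the ray through $w^r$.

(iii) Formula \eqref{e:dual} below is modeled on the dual formula for
$|\eta|^2/v$ that is familiar from optimal transport \cite{BB}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
(a) Fix $x$, and put $b=\nabla r(x)$ and
\[
 \kappa=\frac{(r-1)(p-r)}{p-1}\,.
\]
The function $H=A(x,\cdot)^{1/p}$ is the gauge of the convex body
$\{A(x,\cdot)\le1\}$. Let $H^\circ(\zeta)=\max_{H(\xi)\le1}\zeta\cdot\xi$.
The functions $H^p/p$ and $(H^\circ)^{p'}/p'$ are convex conjugates of
each other. We write the variable dual to $\xi$ as $w^{r-1}\zeta$ and use
\eqref{e:Lambda} to get
\begin{equation}\label{e:dual}
 \Lambda_x(v,\eta)=\max_{\zeta\in\RR^N}
 \Bigl\{\frac{\zeta\cdot\eta}r+g_\zeta(v)\Bigr\},\qquad
 g_\zeta(v)=\min_{\eta\in\RR^N}
 \Bigl\{\Lambda_x(v,\eta)-\frac{\zeta\cdot\eta}r\Bigr\},
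\end{equation}
where
\[
 g_\zeta(v)=-\frac{\zeta\cdot b}{r^2}\,v\log v
 -\frac{H^\circ(\zeta)^{p'}}{p'}\,w^{(r-1)p'}+\frac Vp\,w^p .
\]
Suprema and partial minima of convex functions are convex. Therefore
$\Lambda_x$ is convex if and only if every $g_\zeta$ is convex.

Consider the operator
\begin{equation}\label{e:D}
 \cD=r^2v^2\partial_v^2=\vartheta^2-r\vartheta,\qquad
 \vartheta=w\,\partial_w .
\end{equation}
It satisfies $\cD w^\alpha=\alpha(\alpha-r)w^\alpha$ and
$\cD(v\log v)=r^2v$. With $T=w^{r-p}\zeta$ we obtain
\begin{equation}\label{e:Dg}
\begin{aligned}
 \cD g_\zeta&=\kappa H^\circ(\zeta)^{p'}w^{(r-1)p'}
   -(\zeta\cdot b)\,w^r+(p-r)Vw^p\\
 &=w^p\bigl[\kappa H^\circ(T)^{p'}-b\cdot T+(p-r)V\bigr].
\end{aligned}
\end{equation}
Thus $\Lambda_x$ is convex exactly when the bracket is nonnegative for
all $T\in\RR^N$. If $r\in\{1,p\}$, then $\kappa=0$ and this means $b=0$.
If $1<r<p$, we maximize first over the set $H^\circ(T)=\tau^{p-1}$ and
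find
\begin{equation}\label{e:max}
 \max_T\bigl\{b\cdot T-\kappa H^\circ(T)^{p'}\bigr\}
 =\max_{\tau\ge0}\bigl\{H(b)\tau^{p-1}-\kappa\tau^p\bigr\}
 =\frac{(p-1)^{p-1}H(b)^p}{p^p\kappa^{p-1}}=(p-r)V_* .
\end{equation}
This proves (a). Part (b) follows by Lemma~\ref{l:path}(i) and
integration.

(c) Equality in \eqref{e:conv} forces equality of the integrands at a.e.\
$x$. Fix such a point, and let $\zeta$ attain the maximum in
\eqref{e:dual} at $(w_{[\theta]}^r,\eta[w_{[\theta]}])$. Then $\zeta$ must
attain it at both end points as well, and $g_\zeta$ must be affine between
$w_1^r$ and $w_2^r$.

The first property says that $w_i^{r-1}\zeta$ is a subgradient of $H^p/p$
at $\nabla w_i$. By strict convexity, $\zeta$ is a subgradient at exactly
one point $\xi_0$. By homogeneity,
\[
 \nabla w_i=w_i^{(r-1)/(p-1)}\,\xi_0,\qquad i=1,2 .
\]
Hence $\nabla w_1/w_1=\nabla w_2/w_2$ if $r=p$ or $w_1=w_2$ at $x$. In the
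remaining case, $\cD g_\zeta$ vanishes on an interval, and the exponents
$(r-1)p'<r<p$ in \eqref{e:Dg} are distinct. So $\zeta=0$ and $V=0$, whence
$\nabla w_1=\nabla w_2=0$.

We conclude that $\log(w_2/w_1)\in W^{1,1}_{\rm loc}(\Omega)$ has zero
gradient. Thus $w_2/w_1$ is a constant different from $1$, and the
remaining case occurs a.e.\ in $\{p>r\}$. The inequality $V_*\le V$ now
gives $\nabla r=0$ a.e.\ in $\{p>r\}$, and also in $\{p=r\}$. Conversely,
the conditions in (c) imply $\cW(tw_1^r)=t\,\cW(w_1^r)$ for all $t>0$.
\end{proof}

Next we examine how much of the condition $V\ge V_*$ is needed for the
convexity of the functional itself, under zero boundary values.

\begin{theorem}[Optimality]\label{t:opt}
Let $A(x,\xi)=|\xi|^{p(x)}$ and $p\in C(\Omega)$. In {\rm(a)} and
{\rm(b)}, assume that $r\in C^1(\Omega)$, $V\in C(\Omega)$,
$x_0\in\Omega$, and that $\cW$ is convex on $\cK_0$.
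\begin{itemize}
\item[\rm(a)] If $p(x_0)>4$, or if $N=1$ and $p(x_0)>2$, then
$V(x_0)\ge V_*(x_0)$.
\item[\rm(b)] If $p(x_0)>2$ and $V(x_0)=0$, then $\nabla r(x_0)=0$.
\item[\rm(c)] For every $\Omega$, $p$, and $\lambda\in[0,1)$, there is a
Lipschitz exponent $r$ with $1<\inf r\le\sup r<p_-$ such that $\cW$, with
$V=\lambda V_*$, is not convex on $\cK_0$.
\end{itemize}
\end{theorem}

\begin{proof}
We first derive a necessary condition. Let $B\Subset\Omega$ be a ball,
and let $g,s$ be Lipschitz functions on $B$, with $s$ compactly supported.
Put $z=\nabla g$. Assume that either $p>2$ in $B$, or $|z|$ is bounded
away from zero in $B$. Using a cut-off function and
$\mathrm{dist}(\cdot,\partial\Omega)$, choose a positive $w\in\Wo$ that
equals $e^g$ near $\mathrm{supp}\,s$.

For small $|t|$, let $w(t)=w\,(1+trs)^{1/r}$. Then $w(t)^r\in\cK_0$ is
affine in $t$, and $t\mapsto\cE(w(t))$ is of class $C^2$. At $t=0$ we have
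$\dot w=sw$, $\ddot w=(1-r)s^2w$, and
\[
 \nabla\dot w=w\,(\nabla s+sz),\qquad
 \nabla\ddot w=w\bigl[(1-r)(2s\nabla s+s^2z)-s^2\nabla r\bigr].
\]
Set $\mu=(p-r)/(p-1)$ and $y=\nabla s+\mu sz$. Completing the square gives
\[
\begin{aligned}
 \frac{\mathrm d^2}{\mathrm dt^2}\cE(w(t))\Big|_{t=0}
 =\int_Bw^p\Bigl\{&|z|^{p-2}|y|^2+(p-2)|z|^{p-4}(z\cdot y)^2\\
 &+s^2\bigl[\kappa|z|^p-|z|^{p-2}z\cdot\nabla r+(p-r)V\bigr]\Bigr\}\dx .
\end{aligned}
\]
Take $s=w^{-\mu_0}\psi$, where $\mu_0$ is a constant and $\psi$ is
Lipschitz with compact support in $B$. Then
$y=w^{-\mu_0}(\nabla\psi+(\mu-\mu_0)\psi z)$. Thus convexity implies
\begin{equation}\label{e:nec}
 I=\int_Be^{(p-2\mu_0)g}
 \bigl\{2p_+|z|^{p-2}|\nabla\psi|^2+\psi^2P(x,z)\bigr\}\dx\ge0,
\end{equation}
where
\[
 P(x,z)=\bigl[\kappa+2p_+(\mu-\mu_0)^2\bigr]|z|^p
 -|z|^{p-2}z\cdot\nabla r+(p-r)V .
\]
Below, $x_0=0$ is the center of $B$, and $x=(x_1,x')$. In (a) and (b) we
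take $\mu_0=\mu(0)$.

(a) Suppose that $V(0)<V_*(0)$. By the computation in \eqref{e:max},
$P(0,z_0)<0$ for some $z_0\ne0$; this is also clear when $\kappa(0)=0$.
After a rotation, $z_0=\tau e_1$ with $\tau>0$. Let $N\ge2$. Choose $B$,
of radius $2R$, so small that $P(x,z_0)\le-c_0<0$ and $p\ge p_0>4$ in $B$.
Fix $\nu\in(\frac12,1)$ with $(1-\nu)(p_0-2)>1$. For small $\delta>0$ set
\[
 \ell=\delta^\nu,\quad d(x)=(|x'|-R)^+,\quad
 U=\{0\le x_1\le\delta+d(x)\},\quad\Theta(t)=\min\{t^+,1\},
\]
and, for large $n$,
\[
 g=\tau\delta\,\Theta\Bigl(\frac{x_1}{\delta+d}\Bigr),\qquad
 \psi=\Theta\Bigl(2-\frac d\ell\Bigr)\,
 \Theta\bigl(1-n\,\mathrm{dist}(x,U)\bigr).
\]
We split $I$ into three parts.
\begin{itemize}
\item Outside $U$ we have $z=0$. Only the term with $V$ remains, and its
integral tends to zero as $n\to\infty$.
\item In $U\cap\{d=0\}$ we have $z=z_0$ and $\psi=1$. This part is at most
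$-c_1\delta$, with $c_1>0$ independent of $\delta$.
\item The set $U\cap\{0<d<2\ell\}$ has measure $O(\ell^2)$. There,
$|z|\le2\tau\delta/(\delta+d)$ and $|\nabla\psi|\le1/\ell$, while
$\nabla\psi=0$ if $d<\ell$. This part is at most
$C\ell^2+C(\delta/\ell)^{p_0-2}=o(\delta)$.
\end{itemize}
Thus $I<0$ for small $\delta$ and large $n$, contrary to \eqref{e:nec}.
If $N=1$, take $d\equiv0$. The third part is then absent, and $p>2$
suffices.

(b) Let $p_0=p(0)$ and suppose that $\nabla r(0)=\beta e_1$ with
$\beta>0$. Let $g_1\ge0$ be the tent function supported in $[0,3]$ with
slopes $2$ and $-1$, so that $\int|g_1'|^{p_0-2}g_1'=2^{p_0-1}-2>0$.
Put $g_0(x)=a\,g_1(x_1)g_2(x'/R)$, where $0\le g_2\in C_c^1(\RR^{N-1})$ and
$g_2\not\equiv0$ (omit $g_2$ if $N=1$). Taking first $R$ large and then
$a>0$ small, we achieve
\[
 I_0=\int_{\RR^N}\bigl(\kappa(0)|\nabla g_0|^{p_0}
 -\beta|\nabla g_0|^{p_0-2}\partial_1g_0\bigr)\dx<0 .
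\]
Let $\psi_0\in C_c^1(\RR^N)$ equal $1$ near $\mathrm{supp}\,g_0$, and take
$g=\delta g_0(x/\delta)$ and $\psi=\psi_0(x/\delta)$. Then
$|z|^{p-2}|\nabla\psi|^2=0$. Since $V(0)=0$, we get $\delta^{-N}I\to I_0$
as $\delta\to0$, again a contradiction.

(c) We may assume $0\in\Omega$. Fix $r_0\in(1,p_-)$ and let $p_0=p(0)$.
Let $\kappa_0,\mu_0$ be the values of $\kappa,\mu$ at $(p_0,r_0)$, and let
$\tau=(p_0-1)/(p_0\kappa_0)$. For $\beta>1$ and $\delta>0$ define
\[
 r=r_0+\beta\,\mathrm{dist}(x_1,\delta\mathbb Z),\qquad
 g=\tau\,(r-r_0),\qquad V=\lambda V_* .
\]
Then $|z|=\tau\beta$ and $P(x,z)=\beta^{p(x)}\,\Pi(p(x),r(x))$ a.e., where
\[
 \Pi(p,r)=\bigl[\kappa+2p_+(\mu-\mu_0)^2\bigr]\tau^p-\tau^{p-1}
 +\lambda(p-r)\,c(p,r).
\]
By \eqref{e:max}, $\Pi(p_0,r_0)=-(1-\lambda)(p_0-r_0)\,c(p_0,r_0)<0$.
Choose $B$ so that $\Pi(p(x),r_0)\le-c_0<0$ and $|p-p_0|\le\frac12$ in
$B$, and fix $\psi\not\equiv0$. As $\delta\to0$, we have $r\to r_0$ and
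$g\to0$ uniformly. Therefore
\[
 \limsup_{\delta\to0}I\le C\beta^{p_0-3/2}\int_B|\nabla\psi|^2\dx
 -c_0\,\beta^{p_0-1/2}\int_B\psi^2\dx ,
\]
with $C$ independent of $\beta$. This is negative for large $\beta$.
\end{proof}

We do not know whether (a) holds for $N\ge2$ and $2<p\le4$. The next
theorem shows that (a) and (b) both fail for $p\le2$. Monotonicity of $p$
in one direction is a condition familiar from modular Poincar\'e
inequalities; see {\sc X.\ Fan}, {\sc Q.\ Zhang}, and {\sc D.\ Zhao}
\cite{FZZ} and {\sc W.\ Allegretto} \cite{Al}.

\begin{theorem}[Convexity without a potential]\label{t:free}
Let $A(x,\xi)=|\xi|^{p(x)}$, $V=0$, $\Omega\subset\{|x_1|<d\}$, and
$p\in W^{1,\infty}(\Omega)$. Assume that, for some constants $\delta>0$
and $M\ge1$,
\[
 1+\delta\le r\le p-\delta,\qquad p\le2,\qquad
 0\le d\,\partial_1p\le M,\qquad d\,|\nabla r|\le\gamma
 \quad\text{a.e.\ in }\Omega,
\]
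where $\gamma=\delta\,(20M)^{-1-1/(2\delta)}$. Then $\cW$ is strictly
convex on $\cK_\eps$ for every $\eps\ge0$.
\end{theorem}

Only the width of $\Omega$ in the direction $x_1$ is restricted. Hence
$\sup r>p_-$ is allowed.

\begin{proof}
The substitution $x=d\hat x$, $w=d\hat w$ acts linearly on $v$ and reduces
the claim to $d=1$. We shall add a null Lagrangian that makes the
integrand convex.

{\em Step 1: The null Lagrangian.}
Let $\sigma(t)=\sin t$ for $|t|\le\pi/2$, and
$\sigma(t)=\mathrm{sign}\,t$ otherwise. Put
$\chi(x,w)=\gamma\,(x_1+\sigma(M\log w))$. We have
$|t|(1-|\sigma(t)|)\le\pi/8<\frac12$. Hence, in the notation \eqref{e:D},
\begin{equation}\label{e:chi}
 |\chi|\le2\gamma,\qquad|\vartheta\chi|\le M\gamma,\qquad
 \chi\log w\;\partial_1p\ge-\gamma/2 .
\end{equation}
Define
\[
 Y(x,w)=\int_0^w\frac{w^r-t^r}{r}\;t^{p-r-1}\chi(x,t)\,\mathrm dt .
\]
Since $p-r\ge\delta$, this is a $C^1$ function of $(x_1,p,r,w)$ for
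$w\ge0$, with derivatives that are bounded for bounded $w$. We denote by
$Y_1$ its derivative with respect to $x_1$ at fixed $w$, including the
dependence through $p$ and $r$. From
$Y_w=w^{r-1}\int_0^wt^{p-r-1}\chi\,\mathrm dt$ we get
\begin{equation}\label{e:Y}
\begin{gathered}
 \vartheta Y_w=(r-1)Y_w+w^{p-1}\chi,\qquad\cD Y=w^p\chi,\\
 \cD Y_1=wY_w\,\partial_1r+w^p\,(\gamma+\chi\log w\;\partial_1p).
\end{gathered}
\end{equation}
The third identity is the $x_1$-derivative of the second.

Set $\widetilde\Lambda_x=\Lambda_x+Y_w\,\xi_1+Y_1$. If $w^r\in\cK_\eps$
and $w$ is bounded, then $Y(\cdot,w)-Y(\cdot,\eps)\in W_0^{1,1}(\Omega)$.
Consequently,
\begin{equation}\label{e:null}
 \int_\Omega\widetilde\Lambda_x(w^r,\eta[w])\dx
 =\cE(w)+\int_\Omega Y_1(x,\eps)\dx .
\end{equation}

{\em Step 2: Convexity of $\widetilde\Lambda_x$.}
Write $m=p'$, so that $2\le m\le1+1/(2\delta)$. As in \eqref{e:dual},
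$\widetilde\Lambda_x=\max_\zeta\{\zeta\cdot\eta/r+\tilde g_\zeta(v)\}$,
where now
\[
 \tilde g_\zeta=-\frac{\zeta\cdot\nabla r}{r^2}\,v\log v
 -\frac{|S|^m}m+Y_1,\qquad S=w^{r-1}\zeta-Y_w\,e_1 .
\]
This function of $v$ is of class $C^2$, because $m\ge2$. Put
$T=w^{1-p}S$ and $J=|T|^{m-2}T_1$. By \eqref{e:Y},
\begin{gather*}
 \vartheta T=-(p-r)T-\chi e_1,\qquad
 \vartheta\frac{|S|^m}m=w^p\bigl[(r-1)|T|^m-\chi J\bigr],\\
 \vartheta J=-(p-r)(m-1)J-\chi\,\partial J/\partial T_1 .
\end{gather*}
Apply $\vartheta-r$ to the second of these identities and use \eqref{e:Y}
once more. With $\mu=(p-r)/(p-1)$, the result is
\[
 w^{-p}\,\cD\tilde g_\zeta=\kappa|T|^m-T\cdot\nabla r
 +\bigl[(p-2\mu)\chi+\vartheta\chi\bigr]J
 -\chi^2\frac{\partial J}{\partial T_1}
 +\gamma+\chi\log w\;\partial_1p .
\]
Here $\kappa\ge\delta/2$, $|p-2\mu|\le2$,
$\partial J/\partial T_1\le|T|^{m-2}/(2\delta)$, and
$\gamma\le\delta/16$. With $\tau=|T|$, the bounds \eqref{e:chi} yield
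\[
 w^{-p}\,\cD\tilde g_\zeta\ge\frac\delta2\,\tau^m+\frac\gamma2
 -\gamma R(\tau),\qquad
 R(\tau)=\tau+5M\tau^{m-1}+\tfrac18\tau^{m-2}.
\]
For $\tau_0=1/(20M)$ we have
$R(\tau_0)\le\frac1{20}+\frac14+\frac18<\frac12$. It follows that
$R(\tau)<\frac12\max\{1,(\tau/\tau_0)^m\}$ for all $\tau\ge0$. Since
$\gamma\le\delta\tau_0^m$, we obtain $\cD\tilde g_\zeta>0$. Thus
$\widetilde\Lambda_x$ is convex. Because the maximum over $\zeta$ is
attained, it is strictly convex along every segment on which $v$ is not
constant.

{\em Step 3: Integration.}
Let $w_1^r,w_2^r\in\cK_\eps$ and $0<\theta<1$. Denote by $\Gamma(x)\ge0$
the gap in the corresponding convexity inequality for
$\widetilde\Lambda_x$. It is positive a.e.\ in $\{w_1\ne w_2\}$. For
bounded $w_i$, formula \eqref{e:null} gives
\[
 \cE(w_{[\theta]})+\int_\Omega\Gamma\dx
 \le(1-\theta)\,\cE(w_1)+\theta\,\cE(w_2),
\]
even with equality. In general, apply this to $\min\{w_i,n\}$ with
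$n>\eps$. At a.e.\ point, the truncations and their gradients eventually
agree with $w_i$ and $\nabla w_i$. The inequality passes to the limit, by
Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

Both convexity theorems yield an inequality of D\'{\i}az--Saa type. For a
measurable $F\ge0$, we write $\cL u\le F$ if
$\langle\cL u,\varphi\rangle\le\int_\Omega F\varphi\dx$ for all
$0\le\varphi\in\Wo$. The relation $\cL u\ge F$ is defined likewise.

\begin{theorem}[The D\'{\i}az--Saa inequality]\label{t:DS}
Let $A(x,\cdot)\in C^1(\RR^N)$. Assume that either $V\ge V_*$ a.e., or the
hypotheses of Theorem~\ref{t:free} hold. Let $u_1,u_2\in\Wo$ be positive
a.e.

{\rm(a)} If $u_1/u_2,\,u_2/u_1\in L^\infty(\Omega)$, then
\begin{equation}\label{e:DS}
 \Bigl\langle\cL u_1,\frac{u_1^r-u_2^r}{r\,u_1^{r-1}}\Bigr\rangle\ge
 \Bigl\langle\cL u_2,\frac{u_1^r-u_2^r}{r\,u_2^{r-1}}\Bigr\rangle .
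\end{equation}
Equality holds if and only if $\cW$ is affine on the segment
$[u_1^r,u_2^r]$.

{\rm(b)} Let $\cL u_1\le F_1$ and $\cL u_2\ge F_2$, where $F_i\ge0$ and
$F_1u_1\in L^1(\Omega)$. Then, with no assumption on the ratios,
\begin{equation}\label{e:DS+}
 \int_\Omega\frac{F_2}{u_2^{r-1}}\,\frac{(u_1^r-u_2^r)^+}r\dx\le
 \int_\Omega\frac{F_1}{u_1^{r-1}}\,\frac{(u_1^r-u_2^r)^+}r\dx<\infty .
\end{equation}
\end{theorem}

\begin{remark}
If $V_*\in L^\infty(\Omega)$, then \eqref{e:DS} with $A=|\xi|^p$ and
$V=V_*$ is the precise meaning of \eqref{e:DS0}. Theorem~\ref{t:opt}
applies to \eqref{e:DS} as well, since a negative second derivative in its
proof produces a pair $w,w(t)$ that violates \eqref{e:DS}. The shift by a
small constant used below is due to {\sc P.\ Lindqvist} \cite{Li}. For
constant exponents, comparison and uniqueness results without bounds on
the ratios can be found in \cite{BPZ,Mo}.
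\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:DS}]
In both cases $\cW$ is convex on every $\cK_\eps$.

(a) Take $w_i=u_i$ in \eqref{e:path}. By Lemma~\ref{l:path}(ii), applied
at both end points, the difference of the two sides of \eqref{e:DS} equals
$\Phi'(1-)-\Phi'(0+)$. The claim follows from the convexity of $\Phi$.

(b) Denote by $I_i$ the integral containing $F_i$. Clearly
$I_1\le\int_\Omega F_1u_1\dx$. Let $\underline u=\min\{u_1,u_2\}$ and
$\overline u=\max\{u_1,u_2\}$. First apply Lemma~\ref{l:path}(ii) to
\[
 w_1=u_2+\tfrac1n,\qquad w_2=\max\bigl\{u_2,\min\{u_1,n\}\bigr\}+\tfrac1n .
\]
The resulting test function $\varphi_n$ is nonnegative. Convexity on
$\cK_{1/n}$ and $V\ge0$ give
\[
 \cE(w_2)-\cE(w_1)\ge\langle\cL w_1,\varphi_n\rangle
 \ge\langle\cL u_2,\varphi_n\rangle\ge\int_\Omega F_2\,\varphi_n\dx .
\]
By dominated convergence and Fatou's lemma,
$I_2\le\cE(\overline u)-\cE(u_2)$.

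Now take $w_1=u_1$ and $w_2=\underline u$. This time the test function is
nonpositive, so $\Phi'(0+)\ge-I_1$. Since
$\cE(\underline u)+\cE(\overline u)=\cE(u_1)+\cE(u_2)$, we arrive at
\begin{equation}\label{e:chain}
 I_2\le\cE(u_1)-\cE(\underline u)=\Phi(0)-\Phi(1)\le-\Phi'(0+)\le I_1 .
\end{equation}
This is \eqref{e:DS+}.
\end{proof}

\begin{theorem}[Weak comparison principle]\label{t:comp}
In the setting of Theorem~\ref{t:DS}{\rm(b)}, assume that
\begin{equation}\label{e:order}
 F_1/u_1^{r-1}\le F_2/u_2^{r-1}\quad\text{a.e.\ in }\{u_1>u_2\}.
\end{equation}
Then $u_1\le u_2$ a.e.\ in each of the following cases:
\begin{itemize}
\item[\rm(i)] inequality \eqref{e:order} is strict a.e.\ in $\{u_1>u_2\}$;
\item[\rm(ii)] the hypotheses of Theorem~\ref{t:free} hold;
\item[\rm(iii)] $V\ge V_*$, $r>1$ is not constant, $A(x,\cdot)$ is
strictly convex, and $1/u_1,1/u_2\in L^\infty_{\rm loc}(\Omega)$.
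\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{e:order} we have $I_1\le I_2$, so equality holds throughout
\eqref{e:chain}. In case (i), this forces $|\{u_1>u_2\}|=0$. In the other
two cases we use that $\Phi$ is affine. Theorem~\ref{t:free} or
Theorem~\ref{t:conv}(c), respectively, then gives $\underline u=u_1$.
\end{proof}

\section{Applications to Differential Equations}\label{s:Appl}

We apply the preceding results to the Dirichlet problem
\begin{equation}\label{e:P}
\left\{\begin{aligned}
 -\Delta_{p(x)}u+V(x)\,u^{p(x)-1}&=h(x)\,u^{q(x)-1}&&\text{in }\Omega,\\
 u&=0&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
A {\em positive solution\/} is a function $u\in\Wo$, positive a.e., that
satisfies the equation weakly for all test functions in $\Wo$. It is not
assumed to be bounded. From now on, $A(x,\xi)=|\xi|^{p(x)}$.

\begin{hypo}[\bf q]
The domain $\Omega$ lies in a closed cube $D$. The exponents
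$p,q\in C(D)$ satisfy $1<q(x)<p(x)$ for every $x\in D$. Moreover,
$h,V\in L^\infty(\Omega)$, with $h>0$ and $V\ge0$ a.e.
\end{hypo}

Fix a Lipschitz function $r$ with $q<r<p$ on $D$, for instance a close
uniform approximation of $(p+q)/2$. Then
$V_0=\operatorname{ess\,sup}_DV_*$ is finite and does not depend on
$\Omega$ or $h$.

\begin{theorem}\label{t:uniq}
Under Hypothesis {\rm({\bf q})}, problem \eqref{e:P} has exactly one
positive solution in each of the following cases.
\begin{itemize}
\item[\rm(a)] $V\ge V_*$ a.e.\ and $\operatorname{ess\,inf}V>0$. This
includes every constant $V>V_0$.
\item[\rm(b)] $V=0$, $0<h_-\le h\le h_+$, and $|\Omega|\le\omega_0$, where
$\omega_0>0$ depends only on $D$, $p$, $q$, and the constants $h_\pm$.
\item[\rm(c)] $V=0$, the exponent $p\le2$ is Lipschitz and nondecreasing
in $x_1$, and $\Omega\subset\{|x_1|<d_0\}$, where $d_0>0$ depends only on
$D$, $p$, and $q$.
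\end{itemize}
\end{theorem}

\begin{remark}
The domains in (b) and (c) need not have small diameter. They may be thin
neighborhoods of curves along which $p$ and $q$ vary widely. Thus
\eqref{e:sep} may fail in all three cases, and then the uniqueness
theorems of \cite{TG,AGW} do not apply.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
{\em Step 1: A Poincar\'e inequality.}
Let $p_+=\max_Dp$. Divide $D$ into congruent closed cubes $Q_j$ so small
that $m_j=\min_{Q_j}p$ satisfies
\begin{equation}\label{e:cubes}
 \max_{Q_j}q<m_j,\qquad\max_{Q_j}p<(1+1/N)\,m_j .
\end{equation}
Let $m(x)=m_j$ in the interior of $Q_j$. In cases (b) and (c) we may
assume $|\Omega|\le\min\{1,|Q_j|/2\}$.

In these cases, extend $0\le\psi\in\Wo$ by zero and put $E=\{\psi>0\}$.
The function $\psi^{m_j}$ vanishes on at least half of $Q_j$. The
Sobolev--Poincar\'e inequality in $W^{1,1}(Q_j)$ and H\"older's inequality
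give
\[
 \int_{Q_j}\psi^{m_j}\dx\le C|E|^{1/N}
 \int_{Q_j}\psi^{m_j-1}|\nabla\psi|\dx .
\]
We apply H\"older's inequality again, use
$|\nabla\psi|^m\le|\nabla\psi|^p+\mathbf 1_E$, and sum over $j$:
\begin{equation}\label{e:Poinc}
 \int_\Omega\psi^m\dx\le C|E|^{1/N}
 \Bigl(\int_\Omega|\nabla\psi|^p\dx+|E|\Bigr).
\end{equation}
The constant $C$ does not depend on $\Omega$.

{\em Step 2: Existence.}
Consider $\mathcal J(u)=\cE(u)-\int_\Omega h\,(u^+)^q/q\dx$ on $\Wo$.
We have $\int_\Omega|u|^m\dx\le C(\cE(u)+1)$, by the lower bound on $V$ in
case (a) and by \eqref{e:Poinc} otherwise. Since $m-q$ is bounded away
from zero, Young's inequality gives $\mathcal J\ge\frac12\cE-C$.

A minimizing sequence is therefore bounded in each $W^{1,m_j}(Q_j)$. By
\eqref{e:cubes} and the Rellich--Kondrachov theorem, it is precompact in
$L^{p(x)}(\Omega)$. In particular, it is bounded in the reflexive space
$\Wo$. As $\cE$ is convex and continuous, a minimizer $u$ exists. We may
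take $u\ge0$, since $\mathcal J(u^+)\le\mathcal J(u)$.

Suppose that $Z=\{x\in\Omega:u(x)=0\}$ has positive measure. Choose
$\varphi\in C_c^1(\Omega)$ with $0\le\varphi\le1$, supported in a single
cube $Q_j$, such that $\int_Zh\varphi^q\dx>0$. For small $t>0$ we then
have
\[
 \mathcal J(\max\{u,t\varphi\})-\mathcal J(u)
 \le\cE(t\varphi)-\int_Z\frac{h\,(t\varphi)^q}q\dx
 \le C\,t^{m_j}-c_0\,t^{\max_{Q_j}q}<0 ,
\]
which is impossible. Hence $u$ is a positive solution.

{\em Step 3: Uniqueness in cases {\rm(a)} and {\rm(c)}.}
In case (c), the hypotheses of Theorem~\ref{t:free} hold with $M=1$ and
$d=d_0$, provided $d_0$ is small. The function $s\mapsto hs^{q-r}$ is
strictly decreasing. Thus Theorem~\ref{t:comp}(i), with
$F_i=hu_i^{q-1}$, applies to any two positive solutions in either order.

{\em Step 4: Uniqueness in case {\rm(b)}.}
We first bound an arbitrary positive solution $u$ by the classical
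truncation method \cite[Chapter 2]{LU}. For $k\in[0,1]$, let
$\psi=(u-k)^+$ and $E_k=\{u>k\}$. Testing with $\psi$ gives
\[
 \int_\Omega|\nabla\psi|^p\dx\le h_+\int_{E_k}(1+\psi)^m\dx
 \le2^{p_+}h_+\Bigl(\int_\Omega\psi^m\dx+|E_k|\Bigr).
\]
If $\omega_0$ is small, this and \eqref{e:Poinc} imply
$\int_\Omega\psi^m\dx\le C|E_k|^{1+1/N}$. Next, we have
$\psi\le\tau+\tau^{1-p_+}\psi^m$ for $0<\tau\le1$. The choice
$\tau=|E_k|^\nu$ with $\nu=1/(Np_+)$ yields
\[
 y(k)=\int_\Omega(u-k)^+\dx\le C_1|E_k|^{1+\nu},\qquad0\le k\le1 .
\]
Since $y'(k)=-|E_k|$ a.e., the function $y^{\nu/(1+\nu)}$ decreases on
$[0,1]$ at a rate of at least $\frac\nu{1+\nu}C_1^{-1/(1+\nu)}$ while it
is positive. Consequently,
\begin{equation}\label{e:sup}
 \|u\|_{L^\infty(\Omega)}\le(1+1/\nu)\,C_1|\Omega|^\nu ,
\end{equation}
provided the right-hand side is at most $1$.

The derivative of $s\mapsto hs^{q-r}+V_0s^{p-r}$ equals
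\[
 s^{q-r-1}\bigl[V_0(p-r)s^{p-q}-h\,(r-q)\bigr].
\]
It is negative on an interval $(0,s_0]$ that does not depend on $x$ or
$\Omega$. By \eqref{e:sup}, all positive solutions are bounded by $s_0$ if
$\omega_0$ is small. Add $V_0u^{p-1}$ to both sides of \eqref{e:P}.
Theorem~\ref{t:comp}(i), with the potential $V_0$ and
$F_i=hu_i^{q-1}+V_0u_i^{p-1}$, shows that any two positive solutions
coincide.
\end{proof}

Our last result shows that Hypothesis ({\bf q}) alone does not suffice,
even for exponents $p$ arbitrarily close to a constant. It also shows that
the threshold for $V$ in Theorem~\ref{t:uniq}(a) cannot be chosen
independently of $q$.

\begin{theorem}[Nonuniqueness]\label{t:non}
Let $\Omega$ be the unit ball in $\RR^N$, let $\rho=|x|$, and let $V\ge0$
be a constant. Assume that $p=p(\rho)>1$ belongs to $C^1[0,1]$ and that
$\mathrm dp/\mathrm d\rho<0$ on $(0,1]$. Then there are
$h,q\in C(\overline\Omega)$, with $h>0$ and $1<q<p$ on $\overline\Omega$,
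such that \eqref{e:P} has two distinct positive solutions.
\end{theorem}

\begin{proof}
We construct the two solutions first, and then read off $q$ and $h$. For
$\alpha\in[0,p(1)-1]$ and $\eps\in(0,1)$, set
\begin{gather*}
 G=2-\eps\,(\rho-\tfrac12)^+,\qquad f_1=(1-\rho)^\alpha,\qquad f_2=Gf_1,\\
 \sigma_i(\rho)=\rho^{1-N}\int_0^\rho f_i(t)\,t^{N-1}\,\mathrm dt,\qquad
 u_i(\rho)=\int_\rho^1\sigma_i(t)^{1/(p(t)-1)}\,\mathrm dt .
\end{gather*}
Then $u_i\in C^1(\overline\Omega)$ is positive in $\Omega$, vanishes on
$\partial\Omega$, and satisfies $-\Delta_{p(x)}u_i=f_i$.

The quotient $g=\sigma_2/\sigma_1$ is a weighted mean of $G$ over
$[0,\rho]$. Hence $g=G=2$ on $(0,\frac12]$, and $\frac32<G<g\le2$ on
$(\frac12,1]$. On the latter interval,
$|g'|=(g-G)f_1/\sigma_1\le N\eps$, because $\sigma_1\ge\rho f_1/N$. Since
$\mathrm dp/\mathrm d\rho<0$, we can fix $\eps$, independently of
$\alpha$, so that $u_2'/u_1'=g^{1/(p-1)}$ is strictly increasing on
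$(0,1]$.

The quotient $k=u_2/u_1$ is a weighted mean of $g^{1/(p-1)}$ over
$[\rho,1]$. Therefore $k^{p-1}>g\ge G$ for $\rho<1$. Moreover, $k$ extends
to $\rho=1$, with $k(\rho)=k(1)+O(1-\rho)$ and
$k(1)^{p(1)-1}=g(1)>G(1)$. Thus
\begin{equation}\label{e:k}
 1<G<k^{p-1}\quad\text{on }[0,1].
\end{equation}
In particular, $\alpha\mapsto\log G(1)/\log k(1)$ maps $[0,p(1)-1]$
continuously into its interior. Let $\alpha$ be a fixed point of this map.

Now define
\[
 F_i=f_i+Vu_i^{p-1},\qquad q=1+\frac{\log(F_2/F_1)}{\log k},\qquad
 h=\frac{F_1}{u_1^{q-1}}\,.
\]
Then $F_i=hu_i^{q-1}$ for $i=1,2$, so both $u_1$ and $u_2>u_1$ solve
\eqref{e:P}. It remains to check the properties of $q$ and $h$. The
quotient $u_1/(1-\rho)$ has a positive finite limit at $\rho=1$, so
\[
 \frac{F_2}{F_1}=\frac{G+\omega k^{p-1}}{1+\omega},\qquad
 \omega=\frac{Vu_1^{p-1}}{f_1}=O\bigl((1-\rho)^{p(1)-1-\alpha}\bigr).
\]
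By \eqref{e:k}, $q$ is continuous and $1<q<p$ on $[0,1]$. By the choice of
$\alpha$, we have $q-1-\alpha=O((1-\rho)^\nu)$ for some $\nu>0$. Hence
\[
 h=(1+\omega)\,(1-\rho)^{\alpha+1-q}\,
 \Bigl(\frac{1-\rho}{u_1}\Bigr)^{q-1}
\]
has a positive finite limit as $\rho\to1$.
\end{proof}

\end{document}
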